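\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}\newcommand{\FF}{\mathbb F}
\newcommand{\AAA}{\mathbb A}\newcommand{\VV}{\mathcal V}
\newcommand{\LL}{\mathcal L}
\newcommand{\nn}{\mathfrak n}\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}\newcommand{\qq}{\mathfrak q}
\newcommand{\oo}{\mathfrak o}\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Fields of Rationality of Cusp Forms over Varying Base Fields}
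\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Binder showed that, for a fixed totally real field $F$, weight and character, Hilbert cusp forms with bounded field of rationality have density zero as the level grows. We allow $F$ to vary. If a fixed prime $p$ is unramified in $F$ and the weights are bounded and at least $p+2$, the proportion of such forms decays exponentially in $[F:\QQ]$, uniformly in the level and the character. For a fixed field we give a rate of convergence in Binder's theorem, valid at all levels and uniform in the character. A field of large degree need not have primes of small norm, so equidistribution of Hecke eigenvalues does not suffice. We complement it with a count of Serre weights.
\end{abstract}
\maketitle

\section{Introduction}

The field of rationality $\QQ(f)$ of a Hilbert newform $f$ is generated by its Hecke eigenvalues. Let $F$ be a totally real field of degree $n$ and discriminant $d_F$. Let $k=(k_\tau)$ be a weight whose entries are at least $2$ and of equal parity, with largest entry $k^+$. Let $\nn$ be an ideal of norm $N$, and let $\chi$ be a Hecke character of finite order and conductor dividing $\nn$, with $\chi_\tau(-1)=(-1)^{k_\tau}$ for every real place $\tau$.

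The space $S_k(\Gamma_1(\nn),\chi)$ has a basis $B$ consisting of translates of newforms. Write $B_{\le A}$ for the set of elements whose newform $f$ satisfies $[\QQ(f):\QQ]\le A$, and put
\[R=R(F,k,\nn,\chi;A)=\#B_{\le A}/\#B,\]
with $R=0$ if $B$ is empty. Serre \cite{Ser97} proved that $R\to0$ over $\QQ$ along levels prime to a fixed $p$, and asked about arbitrary levels. Binder gave the answer.

\begin{thm}[Binder \cite{Bin17}]\label{binder}
For fixed $F$, $k$, $\chi$ and $A$, we have $R\to0$ as $N\to\infty$.
\end{thm}

We prove that $R$ is also small, at every level, when the degree of $F$ is large. Let $t_p(F)$ be the sum of the residue degrees of those primes above $p$ that are unramified over $\QQ$. Thus $t_p(F)=n$ if $p\nmid d_F$.

\begin{thm}[Main Theorem]\label{main}
Fix a prime $p$ and integers $A,K\ge1$. There is $\delta=\delta(p,A,K)>0$ such that
\[R\ll_{p,A,K}n^2e^{-\delta\,t_p(F)}\]
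for every totally real field $F$, every weight with $p+2\le k_\tau\le K$ for all $\tau$, every level and every character.
\end{thm}

For instance, $R$ decays exponentially in $n$ over all fields of odd discriminant, in any fixed parallel weight at least $4$.

\begin{cor}\label{cor}
Fix $A$ and $K$, and assume $k^+\le K$.
\begin{enumerate}
\item Fix a prime $p$. If $p\nmid d_FN$ and all $k_\tau\ge p+2$, then $R\ll(\log 3d_FN)^{-\delta}$. Hence, for each $\epsilon>0$, only finitely many such quadruples $(F,k,\nn,\chi)$ have $R>\epsilon$.
\item Fix $k_0$ and $\mathcal D\ge1$ with $\mathcal D^2<\prod_{p\le k_0-2}p$. If $d_F\le\mathcal D^n$ and all $k_\tau\ge k_0$, then $R\ll e^{-\delta n}$.
\end{enumerate}
Here $\delta>0$ and the implied constants depend only on the fixed data.
\end{cor}

At level one, (2) saves a power of $\#B$. Our second theorem contains Theorem \ref{binder} and makes it quantitative.

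\begin{thm}\label{level}
For every $F$, $k$, $\chi$, $A$, and every level with $N\ge3$,
\[R\ll_F\left(\frac{k^+A^2\log 2A}{\log\log N}\right)^2.\]
\end{thm}

The arguments of Serre and Binder need primes $\qq$ of small norm. The number of possible eigenvalues of $T_\qq$ of degree at most $A$ is a power of the norm, whereas the trace formula bounds the frequency of each only by about $1/\log\#B$. A field of large degree may have no suitable $\qq$.

Our key intermediate result, Proposition \ref{modp}, uses a prime $\pp\mid p$ of \emph{large} residue degree $s$ instead. If $\QQ(f)$ has small degree, then tame inertia at $\pp$ acts on the mod $p$ Galois representation of $f$ through a group of bounded order. This restricts the Serre weights of $f$. We show that the permitted Serre weights make up only a proportion $O(e^{-\delta s})$ of the reduction of the coefficient system of weight $k$.

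The closest earlier work is the following.
\begin{itemize}
\item Over $\QQ$, Serre's argument was made effective by Royer \cite{Roy00} and Murty--Sinha \cite{MS09}, and refined in \cite{BPR,SZ24,KMRX}. These results use small primes not dividing the level. Sarnak and Zubrilina \cite{SZ24} use many primes simultaneously, as we do.
\item Shin--Templier \cite{ST14} and Binder \cite{Bin16} treat other groups, and Sakugawa--Sugiyama \cite{SS} produce Hilbert forms with large Hecke fields. In these papers the base field is fixed. Limit multiplicity theorems over fields of unbounded degree, at the Archimedean places, are due to Fr\k{a}czyk \cite{Fra21}.
\item The relation between Serre weights and tame inertia was predicted by Buzzard--Diamond--Jarvis \cite{BDJ10}. The local theorem that we use is from \cite{GLS14,Wan22}. Rozensztajn \cite{Roz} studied multiplicities of Serre weights for a fixed residue field and growing weight. We need the opposite regime.
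\end{itemize}

One would like to prove that $R\to0$ whenever $\#B\to\infty$, and we do not. In particular, the Main Theorem does not cover weights $2$ and $3$, unbounded weights, or fields in which all primes above every $p\le\min k_\tau-2$ are ramified. The bound $p+2$ is the limit of the method: in parallel weight at most $p+1$ and level prime to $p$, the coefficient system at $\pp$ is a single permitted Serre weight.

Sections \ref{s2} and \ref{s3} construct local test functions, and Section \ref{s4} estimates their traces uniformly in $F$. Sections \ref{s5} and \ref{s6} contain the mod $p$ argument. The theorems are proved in Section \ref{s7}.

\subsection{Notation and Conventions}
\begin{itemize}
\item $C$ denotes an absolute constant, which may change from line to line.
\item $U_0(\nn)\subseteq\GL_2(\widehat\oo_F)$ is the usual congruence subgroup and $I(\nn)$ is its index. The number of divisors of $\nn$ is $d(\nn)$.
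\item A prime $\qq$ has norm $q$. The exponents of $\qq$ in $\nn$ and in the conductor of $\chi$ are $r$ and $r_\chi$, and $I_m=I(\qq^m)$. The group $\PGL_2(\oo_\qq)$ has volume $1$.
\item $\xi=\bigotimes_\tau\Sym^{k_\tau-2}$, twisted to have unitary central character. We put
\[\mu_F=2^{1-n}|\zeta_F(-1)|=2(4\pi^2)^{-n}\zeta_F(2)d_F^{3/2},\qquad \VV=\mu_FI(\nn)\dim\xi.\]
\end{itemize}

\section{Preliminaries on Fields of Rationality}\label{s2}

Let $\pi_f$ be the unitary cuspidal representation attached to a newform $f$. It is tempered \cite{Bla06}. We normalize eigenvalues so that $a_\qq(f)=q^{(k^+-1)/2}(\alpha+\beta)$ at an unramified prime with Satake parameters $\alpha,\beta$. The $a_\qq(f)$ are algebraic integers. The conjugates of $f$ are newforms of the same level, with the entries of the weight permuted. Finally, $\QQ(f)$ is the field of rationality of an algebraic twist of $\pi_f$ by a power of the norm. For these facts see \cite{RT11,SS}.

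Call a representation of $\GL_2(F_\qq)$ \emph{small} if it is the component at $\qq$ of a newform contributing to $B_{\le A}$. The next lemma is essentially in \cite{Ser97}, \cite[\S3]{ST14} and \cite[\S3]{Bin17}.

\begin{lem}\label{small}
\begin{enumerate}
\item There are at most $M_\qq=q^{Ck^+A^2}$ small representations of conductor $r_\chi$.
\item In the Langlands parameter of a small representation, the eigenvalues of inertia have degree at most $2A$ over $\QQ$.
\item Small representations have conductor bounded in terms of $F_\qq$ and $A$. If the residue characteristic exceeds $2A+1$, their parameters are tame, so their conductor is at most $2$.
\end{enumerate}
\end{lem}

\begin{proof}
A generic representation of conductor $r_\chi$ is a principal series $\mu_1\times\mu_2$ with $\mu_1$ unramified, and is determined by $a_\qq(f)$ and $\chi$. This eigenvalue is a root of a monic integer polynomial of degree at most $A$, with coefficients bounded by $(1+2q^{(k^+-1)/2})^A$. This gives (1).

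Traces of inertia lie in $\QQ(f)$, which gives (2). The image of inertia is therefore a finite subgroup of $\GL_2(\CC)$ of bounded exponent, and so of bounded order. Extensions of bounded degree of the maximal unramified extension of $F_\qq$ have bounded different, so the conductor is bounded. An element of prime order $\ell$ can occur only if $\ell-1\le2A$.
\end{proof}

We take $M_\qq$ to be an integer.

\section{Local Test Functions}\label{s3}

Fix $\qq$. Test functions are locally constant, compactly supported modulo the center, and transform under it by $\chi_\qq^{-1}$. Representations are irreducible, unitary and generic, with central character $\chi_\qq$.

For $m\ge r_\chi$, let $\ve_m$ be the idempotent attached to $U_0(\qq^m)$ and $\chi_\qq$. Its absolute value on its support is $\ve_m(1)=I_m$. By \cite{Cas73}, a representation $\pi$ of conductor $c(\pi)$ satisfies
\[\tr\pi(\ve_m)=\max(m-c(\pi)+1,0).\]

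\begin{defn}
Let $\rho\ge1$ be an integer. A test function $\phi$ has \emph{size} $\rho$ if $|\phi|\le(r+1)q^\rho$ and each element of its support moves the standard vertex of the Bruhat--Tits tree by at most $\rho$. It is a \emph{majorant} if $\tr\pi(\phi)\ge0$ for all $\pi$, and $\tr\pi(\phi)\ge\tr\pi(\ve_r)$ for all small $\pi$. Its \emph{density} is $\phi(1)/I_r$.
\end{defn}

The density of a majorant is nonnegative by the Plancherel formula. We start with a standard amplifier.

\begin{lem}\label{amp}
For each integer $L\ge1$ there is a test function $H$, supported on elements moving the standard vertex by at most $6L$, such that
\[|H|\le H(1)\le6M_\qq I_{r_\chi}/L.\]
Moreover $\tr\pi(H)\ge0$ for all $\pi$, and $\tr\pi(H)\ge1$ for small $\pi$ of conductor $r_\chi$.
\end{lem}

\begin{proof}
For $l\ge1$, let $T_l=\ve_{r_\chi}*T_l*\ve_{r_\chi}$ be the Hecke operator supported, modulo the center, on the double coset of $\diag(\varpi^l,1)$. Scale it so that $\|T_l\|_2^2=I_{r_\chi}$. These functions have disjoint supports. Let $\pi_0$ be small of conductor $r_\chi$, and let $\lambda_l$ be the eigenvalue of $T_l$ on its new vector.

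If $r_\chi>0$, then $|\lambda_l|=1$. If $r_\chi=0$, then $|\lambda_l|^2=P_l^2/(1+q^{-1})$, where
\[P_l=\frac{\sin(l+1)\theta-q^{-1}\sin(l-1)\theta}{\sin\theta}\]
for a real $\theta$. We have $P_l^2-P_{l-1}P_{l+1}=|1-q^{-1}e^{2i\theta}|^2\ge1/4$. So in both cases $\Lambda=\sum_{l=1}^{3L}|\lambda_l|^2\ge L/6$.

Put $g=\Lambda^{-1}\sum_{l=1}^{3L}\overline{\lambda_l}T_l$. The function $g*g^*$ has nonnegative traces, has trace $1$ on $\pi_0$, and is bounded by its value $I_{r_\chi}/\Lambda$ at the identity. Sum these functions over $\pi_0$.
\end{proof}

Parts (2) and (3) of the next lemma adapt \cite[Lemmas 10.2 and 10.3]{Bin17}.

\begin{lem}\label{maj}
\begin{enumerate}
\item There is a majorant of size $r+36qM_\qq$ and density at most
\[1-(r-r_\chi+1)(1-q^{-1})I_{r_\chi}/I_r.\]
\item If $1\le r_0<r$ and all small representations have conductor at most $r_0$, there is a majorant of size $r_0+1$ and density at most $(r-r_0+1)q^{r_0-r}$.
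\item If $r=2$ and the residue characteristic exceeds $40A^3$, there is a majorant of size $2$ and density at most $3/4$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), take $\ve_r-(r-r_\chi+1)(\ve_{r_\chi}-H)$ with $L=6qM_\qq$. For (2), take $(r-r_0+1)\ve_{r_0}$ if $r_\chi\le r_0$, and $0$ otherwise.

In (3), if $r_\chi=2$ there are no small representations and we take $0$. Otherwise consider the pairs $\{\psi_1,\psi_2\}$ of distinct nontrivial characters of $\FF_q^\times$, with product $\chi_\qq$, such that one of them takes a value of degree greater than $2A$. At most $16A^3$ roots of unity have degree at most $2A$. So there are at least $(q-4-16A^3)/2\ge q/4$ pairs.

Each pair induces an irreducible representation of $\GL_2(\FF_q)$ of dimension $q+1$. It occurs once in $\pi|_{\GL_2(\oo_\qq)}$ if $\pi$ is a principal series whose characters restrict to $\psi_1,\psi_2$, and does not occur otherwise \cite{Hen02}. Such a $\pi$ has conductor $2$ and is not small. Subtract from $\ve_2$ the complex conjugates of the characters of these representations, extended by $\chi_\qq^{-1}$ on the center. Since $I_2=q(q+1)$, the result has the stated properties.
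\end{proof}

\section{Uniform Bounds in the Trace Formula}\label{s4}

\subsection{Quaternionic Quotients}
Suppose $n\ge2$, and let $j\in\{0,1\}$ have the parity of $n$. Let $G$ be the unit group of a quaternion algebra over $F$ that is split at all finite places and at exactly $j$ real places. For an ideal $\mm$, consider the compact orbifold
\[Y(\mm)=G(F)\backslash\big((\CC-\mathbb R)^j\times G(\AAA_f)\big)/U_0(\mm)\AAA_f^\times=\coprod_g\Gamma_g\backslash\mathbb H^j.\]
The groups $\Gamma_g\subset G(F)/F^\times$ are finite if $j=0$ and Fuchsian if $j=1$. By the cohomology of $Y(\mm)$ we mean the direct sum of the cohomology groups of the $\Gamma_g$.

\begin{lem}\label{betti}
For any local system $\sigma$ of vector spaces,
\[\dim H^j(Y(\mm),\sigma)\le Cn^2\mu_FI(\mm)\dim\sigma.\]
Also $\dim H^*(Y(\mm),\CC)\le Cn^2\mu_FI(\mm)$.
\end{lem}

\begin{proof}
By the mass and volume formulas of Eichler and Shimizu, the absolute values of the Euler characteristics of the $\Gamma_g$ add up to $2^j\mu_FI(\mm)$. An element of order $m$ in $G(F)/F^\times$ forces $\varphi(m)\le2n$. So a finite $\Gamma_g$, being a subgroup of $\mathrm{SO}(3)$, has order at most $60n^2$. A cocompact Fuchsian group of Euler characteristic $-x$ has $x\ge1/42$ and is generated by at most $2x+4$ elements. Both assertions follow.
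\end{proof}

\subsection{The Estimate}
Let $S$ be a finite set of primes, and let $\phi_\qq$ have size $\rho_\qq$ for $\qq\in S$. Put $\phi_\qq=\ve_r$ and $\rho_\qq=0$ for $\qq\notin S$. Let $\phi=\bigotimes\phi_\qq$ and $Q=\prod q^{\rho_\qq}$. Write $\Tr(\phi)$ for the sum of the traces of $\phi$ on the finite parts of the cuspidal representations of weight $k$ and central character $\chi$. Then $\Tr(\phi)=\#B$ if $S$ is empty, and $\Tr(\phi)\ge\#B_{\le A}$ if each $\phi_\qq$ is a majorant.

\begin{prop}\label{trace}
Put $\mathcal E=\big|\Tr(\phi)/\VV-\prod_{\qq\in S}\phi_\qq(1)/I_r\big|$.
\begin{enumerate}
\item If $n\ge2$ and all $k_\tau\ge4$, then $\mathcal E\le Cn^2(2/3)^nQ^6$.
\item In all cases, $\mathcal E\le C^n(d_FN)^{-1/6}Q^6$.
\end{enumerate}
\end{prop}

\begin{proof}
We use the trace formula with pseudo-coefficients at the real places (\cite[Theorem 6.1]{Art89}, \cite[Proposition 6.3]{Bin17}):
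\begin{equation}\label{tf}
\Tr(\phi)+\mathrm{Res}=\mu_F\phi(1)\dim\xi+(-1)^n\sum_\gamma a_\gamma\tr\xi(\gamma)\,O_\gamma(\phi)+\mathrm{Hyp}.
\end{equation}
The term $\mathrm{Res}$ vanishes unless $k=(2,\dots,2)$, in which case it is $(-1)^n$ times the trace of $\phi$ on the automorphic characters. The term $\mathrm{Hyp}$ vanishes unless $F=\QQ$. The sum is over conjugacy classes in $\PGL_2(F)$ for which $E=F(\gamma)$ is a CM field. In the orbital integrals we give the image of $\oo_{E,\qq}^\times$ in $E_\qq^\times/F_\qq^\times$ volume $1$. Then $0<a_\gamma\le2h_E/h_F$, and $a_\gamma$ does not depend on $k$ or $\chi$.

Suppose $O_\gamma(\phi)\ne0$, and put $\Delta=(\tr\gamma)^2/\det\gamma-4$. Its conjugates are $-4\sin^2\theta_\tau$, where $\pm\theta_\tau$ are the arguments of the eigenvalues of $\gamma$. The support condition gives $w_\qq:=v_\qq(\Delta)+\rho_\qq\ge0$. Hence
\begin{equation}\label{char}
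\prod q^{w_\qq}\le4^nQ,\qquad|\tr\xi(\gamma)|\le\prod_\tau|\sin\theta_\tau|^{-1}\le2^nQ^{1/2}.
\end{equation}

\emph{Proof of (1).} Let $\mm$ be the part of $\nn$ prime to $S$. Define $\psi\ge|\phi|$ as follows. Outside $S$ take $|\phi_\qq|$. At $\qq\in S$ take $I_rq^{\rho_\qq}$ times the indicator function of the elements moving the standard vertex by at most $\rho_\qq$. Then $\psi$ is bi-invariant under $U_0(\mm)$, and
\[\psi(1)=QI(\nn),\qquad\|\psi\|_1\le Q^3I(\nn)/I(\mm).\]
Apply \eqref{tf} to $\psi$, in parallel weight $2$ with trivial character. By Jacquet--Langlands, the left side has absolute value at most $\|\psi\|_1\dim H^*(Y(\mm),\CC)$. All the elliptic terms now have the same sign, so Lemma \ref{betti} gives
\[\sum_\gamma a_\gamma O_\gamma(|\phi|)\le Cn^2Q^3\mu_FI(\nn).\]
Combine this with \eqref{char} and $\dim\xi\ge3^n$.

\emph{Proof of (2).} We first count the classes $\gamma$. The difference of two distinct values of $\Delta$ has norm at least $1/Q$ in absolute value. Cutting $[-4,0]^n$ into boxes shows that there are at most $5^nQ$ values. The value of $\Delta$ determines $\gamma$ unless $\tr\gamma=0$. In that case $\gamma$ is determined by $\det\gamma$ modulo squares, which has even valuation outside $S$; this leaves at most $2^{n+|S|}h_F$ classes. Minkowski's bound gives $h_F\le C^nd_F^{2/3}$. So at most $C^nQd_F^{2/3}$ classes contribute.

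Next we bound the orbital integrals. Suppose that $\gamma$ moves the class of a lattice by at most $\rho_\qq$. The order of this lattice in $E_\qq$ then contains a multiple of $\gamma$ whose discriminant has valuation at most $w_\qq$. If the order has conductor $\qq^t$, it follows that $2t+v_\qq(\mathfrak d_{E/F})\le w_\qq$. The lattices with a given order form one $E_\qq^\times$-orbit. Its measure is the index of the unit group of the order, which is $1$ for $t=0$ and at most $q^{t-1}(q+1)$ otherwise. The sum of these measures is at most $q^{w_\qq}$.

For $\qq\notin S$ dividing $\nn$, we must multiply by the number of fixed points on $\mathbb P^1(\oo_F/\qq^r)$ of an integral conjugate of $\gamma$. These are the zeros of a binary quadratic form whose discriminant has valuation $w_\qq$. There are at most $2q^{w_\qq}$ of them, trivially if $r\le w_\qq$ and by Hensel's lemma otherwise. Therefore
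\[O_\gamma(|\phi|)\le Q\,d(\nn)(4^nQ)^2.\]

We have also shown that $d_E/d_F\le4^nQd_F$. The class number formula and the convexity bound at $1$ for the $L$-function of $E/F$ give $a_\gamma\le C^n(d_FQ)^{2/3}$. So the elliptic sum is at most $C^nQ^6d_F^{4/3}d(\nn)$ in absolute value.

The same bound holds for $\mathrm{Res}$. Only characters unramified outside $S$ contribute, there are at most $2^{n+|S|}h_F$ of them, and each contributes at most $\|\phi\|_1\le Q^3d(\nn)$.

For $F=\QQ$, the term $\mathrm{Hyp}$ is a sum of normalized constant terms of $\phi$ at elements $\diag(t,1)$, with coefficients bounded independently of $k$. At most $2Q^2$ values of $t$ occur. The local factor at $\qq\in S$ is at most $(r+1)q^{3\rho_\qq}$. At $\qq\notin S$ it is at most the number of orbits of the integral unipotent group on $\mathbb P^1(\ZZ/q^r)$, which is $1$ if $r=0$ and at most $2q^{r/2}$ otherwise. Hence $|\mathrm{Hyp}|\le CQ^6d(\nn)N^{1/2}$.

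Since $d(\nn)\le C^nN^{1/6}$ and $\VV\ge C^{-n}d_F^{3/2}N$, part (2) follows.
\end{proof}

\section{Serre Weights in a Tensor Product}\label{s5}

In this section $q=p^s$, and representations of $\SL_2(\FF_q)$ are over $\overline\FF_p$. A superscript $(i)$ denotes the $i$th Frobenius twist. The irreducible representations, or \emph{Serre weights}, are
\[\sigma_b=\bigotimes_{i=0}^{s-1}(\Sym^{b_i-1})^{(i)},\qquad 1\le b_i\le p.\]
We call the $b_i$ the \emph{digits} of $\sigma_b$. We say that $\sigma_b$ \emph{represents} an integer $z$ if $z=\sum\pm b_ip^i$ for some choice of signs.

\begin{prop}\label{digits}
Let $k_0,\dots,k_{s-1}\in[p+2,K]$ have equal parity, let $J$ be any finite-dimensional representation, and put $W=J\otimes\bigotimes_i(\Sym^{k_i-2})^{(i)}$. For each $z\in\ZZ$, the composition factors of $W$ that represent $z$ have total dimension at most $C_1e^{-\delta_1s}\dim W$. Here $C_1,\delta_1>0$ depend only on $p$ and $K$.
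\end{prop}

\begin{proof}
We may assume that $J=\sigma_u$ is irreducible. Put $\kappa_i=k_i-1\ge p+1$.

\emph{Step 1: a random composition factor.} Let $[\nu]=(X^\nu-X^{-\nu})/(X-X^{-1})$ be the character of $\Sym^{\nu-1}$. We have the classical identities
\begin{align*}
[\nu][\nu']&=[\nu+\nu'-1]+[\nu+\nu'-3]+\dots+[\,|\nu-\nu'|+1],\\
[b+p(\nu-1)]&=[b][\nu]^{(1)}+[p-b][\nu-1]^{(1)}\qquad(1\le b\le p,\ \nu\ge1).
\end{align*}
Start with the \emph{carry} $\nu_0=1$. At step $i$, use these identities to expand $[\nu_i][u_i][\kappa_i]$ as a sum of nonzero terms $[b_i][\nu_{i+1}]^{(1)}$, and choose a term with probability proportional to its dimension. By induction $\nu_i\le K$, so each available term has probability at least $1/(pK^2)$.

After $s$ steps we have chosen a summand $\sigma_b\otimes\Sym^{\nu_s-1}$ of the class of $W$ in the Grothendieck group, again with probability proportional to dimension. It suffices to bound the probability that this summand has a composition factor representing $z$.

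Put $m_i=\nu_i+u_i+\kappa_i-2$. The product at step $i$ contains $[m_i]$. It contains $[m_i-2]$ if $\nu_i+u_i\ge3$, and $[m_i-4]$ if $\nu_i+u_i\ge4$. Each such term $[m]$ makes available the digit congruent to $m$ modulo $p$, with carry $\lceil m/p\rceil$.

\emph{Step 2: excluding an integer.} Let $h=\lfloor s/2\rfloor$ and $y_0\in\ZZ$. Define
\[Z_h=\{y_0\},\qquad Z_{i+1}=\ZZ\cap\{(y\pm b_i)/p:y\in Z_i\}.\]
If $y_0=\sum_{i\ge h}\pm b_ip^{i-h}$, then $Z_s$ is nonempty. We claim that, whatever the history before step $i$, with $h\le i\le s-6$, some choice of the next six steps makes $Z_{i+6}$ empty.

Suppose first that $p$ is odd. The \emph{class} of an integer will mean its residue modulo $p$ up to sign. An element of $Z_i$ contributes to $Z_{i+1}$ only if it is in the class of $b_i$. It then contributes one element if $b_i\ne p$, and two elements differing by $2$ if $b_i=p$. If $w-1$ and $w+1$ both contribute, then $p\mid w$, and together they give $\{w/p\}$ or $\{w/p\pm1\}$. By induction, each $Z_i$ is contained in a set $\{w-1,w+1\}$.

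Call a step \emph{branching} if digits in two different classes are available. Since $m_i\ge p+1$, one step suffices to make the carry at least $2$. When $\nu_i\ge2$, let the \emph{standard move} use the larger of $m_i,m_i-2$ that is prime to $p$. It has $b_i\ne p$ and $\nu_{i+1}=\lceil m_i/p\rceil\ge2$.

A step with $\nu_i\ge3$ is branching, because $m_i,m_i-2,m_i-4$ are distinct modulo $p$. If $\nu_i=2$ and the step is not branching, then $m_i\equiv1\pmod p$. As $m_i\ge p+2$, this forces $m_i\ge2p+1$, and the standard move gives $\nu_{i+1}\ge3$. So along standard moves, at least one of any two consecutive steps is branching.

At the first branching step, either an available digit empties the set, or the set has two elements in different classes. In the second case the standard move leaves at most one element, and so do further standard moves. At the next branching step an available digit empties the set. This takes at most five steps in all.

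Now let $p=2$. Unless $\nu_i=u_i=1$ and $\kappa_i$ is even, both $\lceil m_i/2\rceil$ and $\lceil m_i/2\rceil-1$ are available carries. If the $\kappa_i$ are odd, the exception never occurs. If they are even, then $\kappa_i\ge4$; one step makes the carry at least $2$, and from then on $m_i\ge5$ and both carries are at least $2$. Since $b_i\equiv m_i\pmod2$, after two steps we can prescribe all further digits.

Only elements of $Z_i$ with the parity of $b_i$ contribute to $Z_{i+1}$. By induction, each $Z_i$ lies in a set of four consecutive integers. Prescribe the digit $1$, after which the set lies among three consecutive integers. Next prescribe the digit with the parity of the middle one. If this digit is $2$, the set now lies in some $\{w\pm1\}$. If it is $1$, the set lies among two consecutive integers, and a further digit $2$ puts it in some $\{w\pm1\}$. The digit with the parity of $w$ then empties it. This proves the claim.

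Put $\eta=(pK^2)^{-6}$. It follows that $Z_s$ is nonempty with probability at most $(1-\eta)^{\lfloor h/6\rfloor}$. The moves above also show that any block of six steps contains a digit other than $p$ with conditional probability at least $\eta$. So, outside an event of probability exponentially small in $s$, at least $K$ of $b_0,\dots,b_{h-1}$ differ from $p$.

\emph{Step 3: the last carry.} To decompose $\sigma_b\otimes\Sym^{\nu_s-1}$, repeat the expansion with initial carry $\nu_s$ and with $[b_i]$ in place of $[u_i][\kappa_i]$. A carry $\nu$ is followed by a carry at most $\lceil(\nu+b_i-1)/p\rceil$. This never exceeds $\nu$, and is smaller if $\nu\ge2$ and $b_i\ne p$. Outside the exceptional event, the carry is therefore $1$ at position $h$. Every composition factor then has the digits $b_i$ for $i\ge h$.

If such a factor represents $z$, then some sum $y_0=\sum_{i\ge h}\pm b_ip^{i-h}$ satisfies $|y_0-z/p^h|<2$. There are at most four such integers $y_0$, and Step 2 applies to each.
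\end{proof}

\section{Counting Eigenforms Modulo $p$}\label{s6}

We need the following result. For $p>2$ it follows from \cite[Theorem 2.12 and Definition 2.3]{GLS14}, and for $p=2$ it is proved in \cite{Wan22}.

\begin{thm}[Gee--Liu--Savitt, Wang]\label{gls}
Let $V$ be a two-dimensional crystalline representation of the Galois group of the unramified extension of $\QQ_p$ of degree $m$. Let $\omega$ be a fundamental character of order $p^m-1$. Suppose that $V$ has Hodge--Tate weights $\{0,b_i\}$, with $1\le b_i\le p$, at the embedding corresponding to $\omega^{p^i}$. If the reduction of $V$ is reducible, the ratio of its two characters on inertia is $\omega^{\sum\pm b_ip^i}$ for some choice of signs.
\end{thm}

Assume $n\ge2$ and fix an isomorphism $\CC\cong\overline\QQ_p$. Let $\mm$ be the part of $\nn$ prime to $p$, and let $Y=Y(\mm)$. A representation of $\widetilde U=U_0(\mm)\AAA_f^\times/F^\times$ defines a local system on $Y$. We consider only those on which the center and the prime-to-$p$ part of $U_0(\mm)$ act by a character, trivial on $\GL_2(\oo_\qq)$ for $\qq\nmid p\mm$.

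For $\qq\nmid p\mm$, let $\Theta_\qq$ be the Hecke operator of $\diag(\varpi,\varpi^{-1})$. Its eigenvalue on an unramified representation is
\begin{equation}\label{theta}
q\,(\alpha+\beta)^2/\alpha\beta-q-1,
\end{equation}
which for a newform $f$ lies in $\QQ(f)$. Call a mod $p$ system of eigenvalues of the $\Theta_\qq$ \emph{small} if it takes values in $\FF_{p^a}$ for some $a\le A$.

Let $\mathcal X$ be the set of $x\in[-2,2]$ such that $(p^a+1)x$ or $(p^a-1)x$ is an integer for some $1\le a\le A$. Let $\mathcal Z_s$ be the set of integers at distance at most $2$ from $p^s\mathcal X$. Then $\#\mathcal Z_s\le Cp^A$.

\begin{lem}\label{elim}
Let $\sigma$ be an irreducible mod $p$ representation of $\widetilde U$, with restriction $\bigotimes_{\pp\mid p}\sigma_\pp$ to $\prod_{\pp\mid p}\SL_2(\oo_\pp)$. Suppose that a small system occurs in $H^j(Y,\sigma)$. If $\pp\mid p$ is unramified of residue degree $s$, then the Serre weight $\sigma_\pp$ represents an element of $\mathcal Z_s$.
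\end{lem}

\begin{proof}
Write $\sigma_\pp=\sigma_b$. If $\dim\sigma=1$, then $\sigma_b$ represents $(p^s-1)/(p-1)\in\mathcal Z_s$. Assume that $\dim\sigma>1$. The digits need not have equal parity, so we lift to characteristic zero on the norm one group $G^1$.

Take an eigenclass, and a component of $Y$ on which it is nonzero, indexed by an element $g$ with $g_p=1$. Let $U'\subset U_0(\mm)$ be a sufficiently small principal congruence subgroup of level prime to $p$. Let $Y^1$ be the quotient for $G^1$ of level $G^1(\AAA_f)\cap gU'g^{-1}$. It is a finite set or a compact surface, with trivial stabilizers. Pullback to $Y^1$ along $x\mapsto xg$ commutes with almost all $\Theta_\qq$.

The pullback of our class is nonzero. This is clear if $j=0$. If $j=1$, strong approximation and duality give $H^0(Y^1,\sigma)=H^2(Y^1,\sigma)=0$, and we apply inflation--restriction.

On $Y^1$, the system $\sigma$ is the reduction of a lattice $\LL'$ in an algebraic representation $\bigotimes_\tau\Sym^{b_\tau-1}$. (At a ramified prime, place each digit at one embedding above the corresponding residue embedding, and put $b_\tau=1$ at the others.) The module $H^j(Y^1,\LL')$ is free with reduction $H^j(Y^1,\sigma)$. By the Deligne--Serre lemma, the eigenvalues lift to an automorphic representation of $G^1$.

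Extend it to $G$ \cite{LL79} and apply Jacquet--Langlands. We obtain a unitary cuspidal representation $\pi$ of $\GL_2(\AAA_F)$. Each $\pi_\tau$ is a twist of the discrete series of weight $b_\tau+1$. The component $\pi_\pp$ has a vector fixed by $\SL_2(\oo_\pp)$, so it is a twist of an unramified representation.

We now use the device of Blasius and Rogawski \cite{BR93}. Choose a CM quadratic extension $E/F$ in which $\pp$ splits and over which $\pi$ stays cuspidal. Extend the inverse of the central character of $\pi$ to a unitary Hecke character $\mu$ of $E$. Then $\Pi=\pi_E\otimes\mu$ is conjugate self-dual. Its parameter at $\tau$ is the sum of the characters $(z/|z|)^{m_\tau\pm b_\tau}$ for an integer $m_\tau\equiv b_\tau+1\pmod2$, so $\Pi$ is regular algebraic.

Let $V$ be the $p$-adic Galois representation attached to $\Pi$. By local--global compatibility at $p$ \cite{Car14}, its restriction to a decomposition group above $\pp$ is a twist of a crystalline representation with Hodge--Tate weights $\{0,b_i\}$. By \eqref{theta} and Chebotarev's theorem, the function $\tr^2/\det$ on the reduction of $V$ takes values in $\FF_{p^a}$ for some $a\le A$. So the ratio of the two tame characters at $\pp$ has order dividing $p^a+1$ or $p^a-1$.

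The reduction is reducible over the unramified quadratic extension of $F_\pp$. Theorem \ref{gls}, with $m=2s$, shows that the ratio is $\omega^{z_0+p^sz_1}$, where $\sigma_b$ represents both $z_0$ and $z_1$. As $|z_0|,|z_1|\le2(p^s-1)$, we get $z_0+p^sz_1=(p^{2s}-1)x$ with $x\in\mathcal X$. Then $|z_1-p^sx|=|z_0+x|/p^s\le2$.
\end{proof}

\begin{prop}\label{modp}
Suppose that $p+2\le k_\tau\le K$ for all $\tau$. Let $P$ be a set of unramified primes above $p$, with residue degrees $s_\pp$. Then
\[\#B_{\le A}\le Cn^2\,\VV\prod_{\pp\in P}C_2p^Ae^{-\delta_1s_\pp},\]
where $C_2$ depends only on $p$ and $K$.
\end{prop}

\begin{proof}
By Jacquet--Langlands and Eichler--Shimura, the space $S_k(\Gamma_1(\nn),\chi)$ embeds in $H^j(Y,\LL)\otimes\overline\QQ_p$, compatibly with the $\Theta_\qq$. Here $\LL$ is a representation of $\widetilde U$ over the integers of a finite extension of $\QQ_p$. At $\pp\mid p$ it is, up to twist, the tensor product of the $\Sym^{k_\tau-2}$ for $\tau$ inducing $\pp$ with a representation induced from a character of the $\pp$-component of $U_0(\nn)$. Its rank is $\dim\xi\cdot I(\nn)/I(\mm)$.

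Every element of $B_{\le A}$ reduces to a small system. Let $h(\sigma)$ be the total dimension of the generalized eigenspaces of the small systems in $H^j(Y,\sigma)$. The long exact sequences in cohomology give
\[\#B_{\le A}\le h(\overline\LL)\le\sum_\sigma[\overline\LL:\sigma]\,h(\sigma),\]
where $\sigma$ runs over the composition factors of the reduction $\overline\LL$ over $\overline\FF_p$.

By Lemma \ref{betti}, $h(\sigma)\le Cn^2\mu_FI(\mm)\dim\sigma$. By Lemma \ref{elim}, $h(\sigma)=0$ unless $\sigma_\pp$ represents an element of $\mathcal Z_{s_\pp}$ for every $\pp\in P$. After semisimplification, the factor of $\overline\LL$ at $\pp\in P$ has the form $W$ of Proposition \ref{digits}. Apply that proposition to each element of $\mathcal Z_{s_\pp}$, and multiply over $\pp$.
\end{proof}

The constants here do not depend on $A$. In particular, over fields in which $p$ is inert, almost all forms of these weights have $[\QQ(f):\QQ]\gg_{p,K}n$ as $n\to\infty$.

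\section{Proofs of the Main Theorems}\label{s7}

\begin{proof}[Proof of Theorem \ref{main}]
Constants in this proof may depend on $p,A,K$. Write $t=t_p(F)$. Since $R\le1$, we may assume that $n$ is large. Proposition \ref{trace}(1), with $S$ empty, then gives $\#B\ge\VV/2$.

Choose $s_0$ so that $C_2p^A\le e^{\delta_1s_0/2}$. Suppose that the unramified primes above $p$ of residue degree greater than $s_0$ have total degree at least $t/2$. Then Proposition \ref{modp} gives $R\ll n^2e^{-\delta_1t/4}$.

Otherwise there are at least $t/2s_0$ unramified primes $\qq\mid p$ with $q\le p^{s_0}$. By Lemma \ref{small}, the small representations at these primes have conductor at most a constant $r_0\ge1$. Use Lemma \ref{maj}(2) if $r\ge r_0+3$, and Lemma \ref{maj}(1) if not. At each of these primes we obtain a majorant of size $\rho_0$ and density at most $1-\delta_2$, for constants $\rho_0$ and $\delta_2>0$.

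Let $S$ consist of $\lfloor\epsilon t\rfloor$ of these primes, where $0<\epsilon\le1/2s_0$ is a constant so small that $Q^6\le(6/5)^n$. Proposition \ref{trace}(1) gives
\[R\le2(1-\delta_2)^{\lfloor\epsilon t\rfloor}+Cn^2(4/5)^n.\]
As $t\le n$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For (1), put $X=d_FN$, which we may assume is large. Fix a small $\epsilon=\epsilon(p,A,K)>0$. If $n\ge\epsilon\log\log X$, apply Theorem \ref{main}. If not, a prime $\qq\mid p$ has $q\le p^n$, and so $M_\qq\le(\log X)^{1/4}$.

Take $S=\{\qq\}$ and the function $H$ of Lemma \ref{amp}, with $L=\lfloor(\log X)^{1/2}\rfloor$. Since $r=0$, it is a majorant of size $6L$ and density $O((\log X)^{-1/4})$. We have $C^nQ^6=X^{o(1)}$. Proposition \ref{trace}(2), applied to this $S$ and to the empty set, gives $R\ll(\log X)^{-1/4}$. The finiteness statement follows from the Hermite--Minkowski theorem.

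For (2), a prime of ramification index $e\ge2$ and residue degree $s$ contributes at least $(e-1)s\ge es/2$ to $v_p(d_F)$. Therefore
\[\sum_{p\le k_0-2}\big(1-t_p(F)/n\big)\log p\le2\log\mathcal D.\]
It follows that $t_p(F)\gg n$ for some $p\le k_0-2$, and Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{level}]
As in \cite[\S10]{Bin17}, we gain a small factor at each of many primes. For $y\ge2$, let $S$ be the set of primes of norm at most $y$ and residue characteristic greater than $40A^3$. Apply part (1) of Lemma \ref{maj} if $r\le1$, part (3) if $r=2$, and part (2) with $r_0=2$ if $r\ge3$. In every case the density is at most $1-2/q+4/q^2$. By Mertens' theorem for $F$, the product of the densities is $O_F((\log2A/\log y)^2)$.

The sizes of the majorants give $\log Q\le n\,y^{C_3k^+A^2}$ for an absolute constant $C_3$. Take
\[y=(\log N)^{1/(2C_3k^+A^2)}.\]
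The theorem is trivial if $y<2$ or if $N$ is bounded in terms of $F$. Otherwise $\log Q\le n\sqrt{\log N}$, and Proposition \ref{trace}(2) gives $\#B\ge\VV/2$ and
\[R\ll_F(\log2A/\log y)^2+N^{-1/7}.\]
This is the required bound.
\end{proof}

\end{document}
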